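\documentclass[onecolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lag}{\mathcal{L}}

\begin{document}

\title{Separation of the center-of-mass motion in highly excited states of the attractive Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the center of mass of $N$ attractive bosons on a ring lattice separates from their relative motion below a barrier which, for strong attraction, lies at half the ground state energy. One set of compact states, independent of the quasi-momentum, reproduces all bands in this range, and we bound the error uniformly in the number of sites. For many atoms on a fixed ring the largest error is $\exp[-NS+o(N)]$, and we determine $S$ exactly as a function of coupling and energy. For strong attraction we also obtain, in closed form, bands of two adjacent stacks of atoms. Some of them attain the order of the general bound, and others cannot be generated by a single site-centered state.
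\end{abstract}
\maketitle

\section{Introduction}

A composite quantum object in free space moves as a whole, whatever its internal state. This consequence of Galilean invariance underlies the classification of molecular and nuclear spectra, and it allows momentum eigenstates to be built by superposing displaced copies of one localized state \cite{Peierls}. For attractive bosons on a line the construction relates the exact ground state to the bright soliton of mean field theory \cite{Castin}. A lattice has no Galilean invariance, and any separation of the center of mass must there have a dynamical cause.

S\o rensen, Gammelmark and M\o lmer \cite{SGM} found such a separation by diagonalizing the Bose-Hubbard model for 11 atoms on 13 sites. They studied bands with up to two atoms outside the bound object and extracted a compact state from each eigenstate. For strong attraction, and away from avoided crossings, these states hardly depend on the quasi-momentum. The calculation leaves open how far up in the spectrum the separation extends, how accurate it is, and what becomes of it in large systems.

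The lowest band has been studied in detail \cite{Scott,Fleurov,Naldesi,Blain}, and there are rigorous results on the existence of bound states and on three bosons at strong coupling \cite{Kholmatov,Abdullaev}. Excited bands have been treated by perturbation theory at fixed $N$ \cite{Dorignac,Mansikkamaki}. On two sites the tunneling of all self-trapped levels is known perturbatively and semiclassically \cite{Bernstein,Aubry,Pudlik}. On three sites the classical motion is already chaotic, and the splittings of excited levels can be strongly enhanced \cite{Flach}.

Upper bounds on tunneling follow from Agmon estimates \cite{Helffer}, which extend to difference operators \cite{Klein}, and energy barriers have been used to localize whole ranges of many-body eigenstates \cite{Yin}. Matching lower bounds are harder. They follow from positivity for ground states \cite{Simon}, while the results for highly excited states in \cite{Martinez,Toth} require hypotheses on the eigenfunctions themselves.

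In this article we prove the separation for a macroscopic range of energies, with an error bound valid for any number of atoms and sites. We then find the exact exponential rate of the error. The lower bound needed for this makes no assumption about the classical dynamics or about individual eigenstates. Finally, we show that the separation must be formulated for groups of bands: for single bands it fails in the system of \cite{SGM}, however strong the attraction, once three atoms are excited.

Section~\ref{sec:model} defines the compact states, and Sec.~\ref{sec:results} states our three results. They are derived in Secs.~\ref{sec:decoupling}, \ref{sec:tails} and \ref{sec:stacks}, with technical steps in two appendices. Section~\ref{sec:conclusion} concludes.

\section{The model and its compact states}
\label{sec:model}

We consider $N\ge2$ bosons on a ring of $M\ge3$ sites,
\begin{equation}
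H=K-\frac u2\sum_j \hat n_j(\hat n_j-1),\qquad
K=-J\sum_j\bigl(\hat a^\dagger_{j+1}\hat a_j+\mathrm{H.c.}\bigr),
\end{equation}
with $J>0$ and $u=-U>0$, and we write $g=uN/J$. Since $\|K\|\le 2JN$, the width of the spectrum is at most $\Lambda=uN(N-1)/2+4JN$. Let $\mathcal T$ translate all atoms by one site. In the sector $\mathcal T=\ee^{-\ii q}$ the energies are $E^1_q\le E^2_q\le\cdots$, with eigenstates $\ket{\Psi^m_q}$. The projection on all eigenstates with energy at most $E$ is $P_E$.

In \cite{SGM} the object is located by the mean position of the atoms. On a large ring a few distant atoms displace this mean by many sites, so we use the most occupied site instead. A Fock state $\ket n=\ket{n_0,\dots,n_{M-1}}$ belongs to \emph{cell} $j$ if $n_j\ge n_i+2$ for all $i\ne j$. The remaining Fock states, whose two largest occupations differ by at most one, form the \emph{barrier}. The corresponding projections are $\Pi_j$ and $\Pi_B$. A hop changes $n_j-n_i$ by at most two, so $H$ has no matrix elements between different cells.

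Our compact states $\ket{\alpha^m}$ are orthonormal eigenstates of $\Pi_0H\Pi_0$ in cell $0$, with energies $\varepsilon_1\le\varepsilon_2\le\cdots$. They do not depend on $q$. Their translational superpositions
\begin{equation}
\ket{\Phi^m_q}=\frac1{\sqrt M}\sum_{k=0}^{M-1}\ee^{\ii kq}\,\mathcal T^k\ket{\alpha^m}
\label{eq:ansatz}
\end{equation}
form an orthonormal eigenbasis of the restriction $H_{\rm sep}$ of $H$ to the range of $1-\Pi_B$. In $H_{\rm sep}$ the position $k$ and the internal state $m$ separate exactly. We measure the departure of $H$ from this situation by
\begin{equation}
\beta(E)=\|\Pi_BP_E\|^2,\qquad
\Delta(E)=\max\{\varepsilon_m-E^m_q:\ E^m_q\le E\}.
\end{equation}
The first quantity is the largest probability of the barrier in any superposition of eigenstates up to energy $E$. The second is the largest energy error of the Ansatz (\ref{eq:ansatz}) in that range.

\section{Analytical results}
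\label{sec:results}

\subsection{Spectra and eigenstates of finite systems}

Two stacks of $k$ and $N-k$ atoms have the interaction energy
\begin{equation}
w_k=-\tfrac u4N(N-2)-u(k-N/2)^2 .
\end{equation}
We put $k_0=\lceil N/2\rceil$.

\emph{Result 1.} Let $\beta=\beta(E)<1$. Every level $E^m_q\le E$ obeys
\begin{equation}
0\le\varepsilon_m-E^m_q\le\frac{\Lambda\beta}{1-\beta}.
\label{eq:energy}
\end{equation}
For any $\gamma>0$, the squared distance of $\ket{\Psi^m_q}$ from the span of the states $\ket{\Phi^{m'}_q}$ with $|\varepsilon_{m'}-E^m_q|<\gamma$ is at most $\beta(1+4J^2N^2/\gamma^2)$. Moreover, for $1\le L\le N-k_0$,
\begin{equation}
\beta(E)\le\prod_{k=k_0}^{k_0+L-1}\left(\frac{2JN}{w_k-2JN-E}\right)^2
\label{eq:product}
\end{equation}
whenever the denominators are positive. In particular, if $E\le w_{k_0+L}-2JN$ and $x=2L/N$, then
\begin{equation}
\beta(E)\le\frac{4\,(2JN/u)^{2L}}{[(2L)!]^2}\le\left(\frac{2\ee^2}{gx^2}\right)^{xN}.
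\label{eq:explicit}
\end{equation}

These bounds contain neither $M$ nor any level spacing, and (\ref{eq:energy}) bounds the width of every band with $\varepsilon_m\le E$. As an example, take $N=M=100$, $u=J$ and $L=30$, so that $E=-3550J$ and $\beta<7\times10^{-26}$. On the span of the $\binom{111}{12}$ Fock states with $n_0\ge88$ the energy is at most $-3628J$. Hence more than $10^{15}$ bands are covered, and each is narrower than $10^{-21}J$.

\subsection{Exact accuracy for many atoms}

We now fix $M$ and $g>0$, choose units with $J=1$, and let $N\to\infty$. A Fock state has a density $\rho=n/N$ in the simplex $\rho_j\ge0$, $\sum_j\rho_j=1$. We call $\rho$ \emph{interior} if all $\rho_j>0$. The lowest mean field energy per atom at density $\rho$ is
\begin{equation}
V(\rho)=-\sum_jv_j-\frac g2\sum_j\rho_j^2,\qquad v_j=2\sqrt{\rho_j\rho_{j+1}},
\end{equation}
where $\sum_jv_j\le2$. Let $\lambda_0=\min V$, and let $W_\lambda=\{V\le\lambda\}$ be the classically allowed region. The barrier becomes the set $\mathcal B$ of densities whose maximum is attained on at least two sites, and its height is $\lambda_B=\min_{\mathcal B}V$.

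A path is a density $\rho(t)$ together with integrable currents $I_j(t)$ such that $\dot\rho_j=I_{j-1}-I_j$. Its Lagrangian in imaginary time is
\begin{equation}
\Lag=\sum_j\ell(v_j,I_j)-\frac g2\sum_j\rho_j^2,\qquad
\ell(v,I)=\sup_p\,(pI-v\cosh p)=I\operatorname{arsinh}\frac Iv-\sqrt{I^2+v^2}.
\label{eq:lagrangian}
\end{equation}
Thus $\Lag\ge V$, with equality at rest. For $\lambda\ge\lambda_0$ we define the Agmon distance and the barrier action,
\begin{equation}
d_\lambda(\rho)=\inf\int\bigl[\Lag-\min(V,\lambda)\bigr]dt,\qquad
S(\lambda)=2\min_{\rho\in\mathcal B}d_\lambda(\rho),
\label{eq:distance}
\end{equation}
where the infimum runs over paths of any duration from $\rho$ to $W_\lambda$. We call the integral the \emph{cost} at level $\lambda$. Its integrand is non-negative and equals $\Lag-\lambda$ until the path first enters $W_\lambda$.

\emph{Result 2.} Let $\lambda>\lambda_0$ differ from the values of $V$ at its local minima. If $n/N$ tends to an interior density $\rho$, then
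\begin{equation}
\lim_{N\to\infty}\frac1N\ln\bra nP_{N\lambda}\ket n=-2d_\lambda(\rho).
\label{eq:profile}
\end{equation}
Furthermore $\beta(N\lambda)=\ee^{-NS(\lambda)+o(N)}$. We have $S(\lambda)>0$ if and only if $\lambda<\lambda_B$, and in that case also
\begin{equation}
\Delta(N\lambda)=\ee^{-NS(\lambda)+o(N)}.
\label{eq:rate}
\end{equation}
For $\lambda=-g(1+x^2)/4$ with fixed $0<x\le1$, and $g\to\infty$,
\begin{equation}
S=x\ln\frac{2gx^2}{\ee}-\frac{1+x}2\ln(1+x)+\frac{1-x}2\ln(1-x)+o(1).
\label{eq:largeg}
\end{equation}

Only finitely many $\lambda$ are excluded, because $V$ is a polynomial in the $\sqrt{\rho_j}$. Since $\lambda_0<-g/2$ and $\lambda_B\ge-g/4-2$, the range $\lambda_0<\lambda<\lambda_B$ is non-empty at least for $g\ge8$. For large $g$ we have $\lambda_B/\lambda_0\to1/2$.

\subsection{Bands of two adjacent stacks}

Here $N$ and $M\ge7$ are fixed, the units are $u=1$, and $J\to0$. Let $\ket{j,\pm}$ have $a$ atoms on site $j$ and $b=N-a$ atoms on site $j\pm1$, where $b\ge3$ and $D=a-b\ge3$. We assume that $6ab\ne N(N+1)$, and that no other partition of $N$ has the sum of squares $a^2+b^2$.

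The latter condition holds if $b(b+1)<2N$. Indeed, other partitions with parts at most $a$ have a smaller sum of squares, and all remaining ones have a sum of at least $(a+1)^2+b-1$.

\emph{Result 3.} The states $\ket{j,\pm}$ give rise to two isolated bands,
\begin{equation}
E_\pm(q)=c_\pm\pm|t_2+t_1\ee^{\ii q}|+O(J^{\nu+1}),\qquad \nu=\max(D,2b),
\label{eq:ssh}
\end{equation}
where $c_\pm$ do not depend on $q$, and
\begin{equation}
t_1=-\frac{a!}{b!\,[(D-1)!]^2}\,J^{D},\qquad
t_2=-\frac{b^2\,D!\,(D-1)!}{a!\,(a-1)!}\,J^{2b}.
\label{eq:hoppings}
\end{equation}
Their widths are of exact order $J^\nu$. As $J\to0$, the eigenstates tend to translational superpositions of
\begin{equation}
\ket{0,+}\mp\ket{0,-}\quad\text{if }4b<N,\qquad\qquad
\ket{0,+}\mp\ket{1,-}\quad\text{if }4b>N.
\label{eq:wannier}
\end{equation}

The exchange amplitude $t_1$ is known \cite{Bernstein,Aubry,Mansikkamaki}, as is the second order interaction that binds the stacks \cite{Dorignac,Mansikkamaki}. The new ingredients are the amplitude $t_2$ for a whole stack to pass through the other, and the resulting change at $b=N/4$.

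\section{Decoupling of the center of mass}
\label{sec:decoupling}

\subsection{Energies and eigenstates}

The first inequality in (\ref{eq:energy}) is the min-max principle in the sector $q$. For the second, put $E'=E^m_q$ and $Y=(E'-H)P_{E'}\ge0$. Let $\psi$ be a unit vector in the span of $\Psi^1_q,\dots,\Psi^m_q$, and let $\psi'=(1-\Pi_B)\psi$. Then
\begin{equation}
\bra{\psi'}H-E'\ket{\psi'}=-\bra\psi Y\ket\psi+2\operatorname{Re}\bra\psi\Pi_BY\ket\psi+\bra\psi\Pi_B(H-E')\Pi_B\ket\psi .
\end{equation}
Both $\psi$ and $Y\psi$ lie in the range of $P_E$, so the middle term is at most $2\beta\|Y\psi\|\le2\beta(\|Y\|\bra\psi Y\ket\psi)^{1/2}$. The first two terms therefore add up to at most $\beta^2\|Y\|\le\beta(E'-E_{\min})$. The last term is at most $\beta(E_{\max}-E')$. Since $\|\psi'\|^2\ge1-\beta$, the vectors $\psi'$ span an $m$-dimensional trial space for $H_{\rm sep}$, and (\ref{eq:energy}) follows.

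For the eigenstates we use
\begin{equation}
(H_{\rm sep}-E')(1-\Pi_B)\Psi^m_q=-(1-\Pi_B)K\Pi_B\Psi^m_q .
\end{equation}
The right side has norm at most $2JN\sqrt\beta$. The weight of $\Psi^m_q$ on states (\ref{eq:ansatz}) with $|\varepsilon_{m'}-E'|\ge\gamma$ is thus at most $4J^2N^2\beta/\gamma^2$, and its weight on the barrier is at most $\beta$.

\subsection{Weight of the barrier}

For $k\ge k_0$, let $Q_k$ project on the Fock states with all $n_j\le k$, so that $\Pi_B\le Q_{k_0}$. These states have $\sum_jn_j^2\le k^2+(N-k)^2$. The restriction $H_k$ of $H$ to them therefore obeys $H_k\ge w_k-2JN$. A hop changes the largest occupation by at most one, so $X=Q_kP_E$ satisfies
\begin{equation}
H_kX-XH=Z,\qquad Z=-Q_kK(1-Q_k)Q_{k+1}P_E .
\end{equation}
As in the Davis-Kahan theorem \cite{Davis}, the two spectra involved are separated when $w_k-2JN>E$. Then $X=\int_0^\infty\ee^{-tH_k}Z\,\ee^{tH}P_E\,dt$, and
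\begin{equation}
\|Q_kP_E\|\le\frac{2JN}{w_k-2JN-E}\,\|Q_{k+1}P_E\| .
\end{equation}
Iteration gives (\ref{eq:product}). The product of the differences $w_k-w_{k_0+L}$ equals $u^L(2L)!/2$ for even $N$ and $u^L(2L)!$ for odd $N$. Together with $(2L)!\ge2(2L/\ee)^{2L}$ this gives (\ref{eq:explicit}), and Result 1 is proved.

The geometry entered only through $\|K\|$ and the translations. The same proof applies to a periodic cubic lattice in $d$ dimensions, with $J$ replaced by $dJ$ in the bounds.

\section{Tails of the localized states}
\label{sec:tails}

We return to $J=1$ and $u=g/N$. The Hilbert space has dimension at most $(N+1)^M$, so sums over states do not affect exponential rates. For a set $\Omega$ of Fock states, $H_\Omega$ is the restriction of $H$ to $\Omega$, and $K_\partial$ is the block of $K$ that leads from the complement into $\Omega$. We need four facts, which are proved in Appendix~\ref{app:paths}.

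(i) The distance $d_\lambda$ is continuous on the closed simplex and positive outside $W_\lambda$. As a function of $\lambda$ it is non-increasing and right-continuous, and it is continuous at the values admitted in Result 2. If $y$ is interior and $V(y)>\lambda_0$, then $d_{V(y)-\delta}(y)\ge c\,\delta^{3/2}$ for some $c>0$ and all small $\delta>0$.

(ii) Let $\lambda\ge\lambda_0$ and $\eta>0$. Let $\Omega=\{n:V(n/N)>\lambda+\kappa\}$ with any sufficiently small $\kappa>0$. For large $N$ we have $H_\Omega>N\lambda+1$ and
\begin{equation}
\bigl\|\bra n(H_\Omega-z)^{-1}K_\partial\bigr\|\le\frac{\ee^{-N[d_\lambda(n/N)-\eta]}}{1+|\operatorname{Im}z|},
\qquad n\in\Omega,\quad\operatorname{Re}z\le N\lambda+1 .
\label{eq:agmon}
\end{equation}

(iii) Take an interior path of duration $t$ and finite action, and a set $\Omega$ containing all Fock states with density in a fixed neighborhood of it. If $n/N\to\rho(0)$, there are states $n'$ with $n'/N\to\rho(t)$ and
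\begin{equation}
\bra{n'}\ee^{-tH_\Omega}\ket n\ge\exp\Bigl[-N\int_0^t\Lag\,dt'-o(N)\Bigr].
\label{eq:heat}
\end{equation}

(iv) Let $\rho$ be interior and $\lambda_0<\mu<V(\rho)$. Suppose that, for some $\tau$ and $A>0$ and all small $|s|$,
\begin{equation}
d_{\mu+s}(\rho)\ge d_\mu(\rho)-\tau s-As^2 .
\label{eq:parabola}
\end{equation}
Then $d_\mu(\rho)$ is attained by an interior path of duration at most $\tau$, along which $V\ge\mu$.

Facts (ii) and (iii) hold uniformly for all Hamiltonians $H+h\Pi_B$ with $0\le h\le1$, and so do the bounds that we now derive from them.

\subsection{Upper bound}

For an eigenstate $\Psi$ with energy $E\le N\lambda$, the component in $\Omega$ equals $-(H_\Omega-E)^{-1}K_\partial\Psi$. Hence $|\langle n|\Psi\rangle|\le\ee^{-N[d_\lambda(n/N)-\eta]}$ on $\Omega$. Outside $\Omega$ this is trivially true for small $\kappa$. Summation over eigenstates gives the upper bound in (\ref{eq:profile}), uniformly in $n$. Barrier states have densities within $O(1/N)$ of $\mathcal B$, so the upper bound on $\beta$ follows. Equation (\ref{eq:energy}) then gives the one on $\Delta$.

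\subsection{Lower bound}

Excited states oscillate, and their tails might cancel. We avoid this difficulty by showing that a narrow energy window accounts for a suitably chosen positive propagator.

Let $\rho$ be interior with $V(\rho)\ge\lambda$, and fix $\lambda'\in(\lambda_0,\lambda)$. By (i), the function $d_\mu(\rho)+A(\mu-\lambda')^2$ is lower semicontinuous in $\mu\in[\lambda_0,\lambda]$. Let $\mu$ be a minimizer. For large $A$ it lies in the open interval. It obeys $d_\mu(\rho)\le d_{\lambda'}(\rho)$, and it satisfies (\ref{eq:parabola}) with $\tau=2A(\mu-\lambda')$.

Take the path from (iv), and call its end point $y$, so that $V(y)=\mu$. For small $\delta>0$ we let the path rest at $y$ until the time $t=\tau+2A\delta$. Its action is then
\begin{equation}
\mathcal A=t\mu+d_\mu(\rho).
\end{equation}
We choose $\delta$ so small that $c\,\delta^{3/2}\ge4A\delta^2$ and $\lambda_0<\mu-\delta<\mu+2\delta<\lambda$. Let $\Omega_\pm$ be the sets in (ii) for the levels $\mu\pm\delta$, with $\eta=A\delta^2/4$ and $\kappa<\delta/2$. Fact (iii) applies to $\Omega_-$ and gives states $n'$ with $n'/N\to y$ and
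\begin{equation}
\bra{n'}\ee^{-tH_{\Omega_-}}\ket n\ge\ee^{-N\mathcal A-o(N)}.
\label{eq:main}
\end{equation}
For large $N$, the state $n$ lies in both sets $\Omega_\pm$, while $n'$ lies only in $\Omega_-$.

Choose $E_\pm\in[N(\mu\pm\delta),N(\mu\pm\delta)+1]$ at a distance of at least $(N+1)^{-M}/4$ from the spectrum of $H$. Write $G=(H-z)^{-1}$ and $G_\pm=(H_{\Omega_\pm}-z)^{-1}$. The integral of $\ee^{-tz}/(\omega-z)$ along $z=E+\ii s$, with measure $ds/2\pi$, is $\ee^{-t\omega}$ for $\omega>E$ and zero for $\omega<E$. Since $H_{\Omega_-}>E_-$, we obtain the identity
\begin{align}
\bra{n'}\ee^{-tH}(P_{E_+}-P_{E_-})\ket n={}&\bra{n'}\ee^{-tH_{\Omega_-}}\ket n
+\int_{\operatorname{Re}z=E_-}\frac{ds}{2\pi}\,\ee^{-tz}\bra{n'}G-G_-\ket n\nonumber\\
&-\int_{\operatorname{Re}z=E_+}\frac{ds}{2\pi}\,\ee^{-tz}\bra{n'}G\ket n .
\label{eq:filter}
\end{align}

In the first integral we use that $G-G_-=G_-K_\partial GK_\partial^\dagger G_-$ on $\Omega_-$, and we apply (\ref{eq:agmon}) at both $n$ and $n'$. In the second we use $\bra{n'}G\ket n=\bra nG\ket{n'}=-\bra nG_+K_\partial G\ket{n'}$. On both lines $(1+|s|)\|G\|$ is bounded by a power of $N$, so the integrals converge absolutely. Up to a loss of $3\eta$, their decay rates are at least
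\begin{align}
t(\mu-\delta)+d_{\mu-\delta}(\rho)+d_{\mu-\delta}(y)&\ge\mathcal A-3A\delta^2+c\,\delta^{3/2}\ge\mathcal A+A\delta^2,\\
t(\mu+\delta)+d_{\mu+\delta}(\rho)&\ge\mathcal A+A\delta^2,
\end{align}
respectively, by (\ref{eq:parabola}) and (i). Both integrals are therefore exponentially smaller than (\ref{eq:main}).

The left side of (\ref{eq:filter}) is at most $\ee^{-tN(\mu-\delta)}\|P_{N\lambda}\ket n\|$. Consequently
\begin{equation}
\|P_{N\lambda}\ket n\|\ge\ee^{-N[d_{\lambda'}(\rho)+t\delta]-o(N)}.
\end{equation}
Letting $\delta\to0$ and then $\lambda'\uparrow\lambda$ proves (\ref{eq:profile}) for $V(\rho)\ge\lambda$.

If $V(\rho)<\lambda$, we apply (iii) to a path at rest and get
\begin{equation}
\ee^{-NtV(\rho)-o(N)}\le\|\ee^{-tH}\ket n\|\le\ee^{-Nt\lambda}+\ee^{Nt(2+g/2)}\|P_{N\lambda}\ket n\| .
\end{equation}
As $t>0$ is arbitrarily small, the limit in (\ref{eq:profile}) is zero, as claimed.

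Interior densities are dense in $\mathcal B$. Each of them is a limit of barrier states, obtained by rounding the numbers $N\rho_j$ up or down. Thus (\ref{eq:profile}) gives the lower bound on $\beta$. By (i), $S$ is positive exactly for $\lambda<\lambda_B$.

To bound $\Delta$ from below, let $E^m_q(h)$ and $P_E(h)$ refer to $H+h\Pi_B$. The Hellmann-Feynman theorem gives
\begin{equation}
\sum_{m,q}\Bigl[\min\bigl(E^m_q(1),E\bigr)-\min\bigl(E^m_q,E\bigr)\Bigr]=\int_0^1\operatorname{Tr}\bigl[\Pi_BP_E(h)\bigr]dh .
\end{equation}
Only levels with $E^m_q\le E$ contribute on the left. They obey $E^m_q(1)\le\varepsilon_m$, because $H_{\rm sep}$ does not depend on $h$. The left side is thus at most $(N+1)^M\Delta(E)$. At $E=N\lambda$ the right side is at least $\ee^{-NS-o(N)}$, which proves (\ref{eq:rate}).

\subsection{Strong attraction}

Let $\sigma=\rho_i-\rho_k$ be the largest density minus the second largest. Since $\rho_i\le(1+\sigma)/2$,
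\begin{equation}
\sum_j\rho_j^2\le\rho_i^2+\rho_k(1-\rho_i)\le\tfrac12(1+\sigma^2).
\end{equation}
Put $R(\sigma)=g(x^2-\sigma^2)/4$. For an upper bound on $S$ we use the path $\rho_{0,1}=(1\pm\sigma)/2$ with $|I_0|=v_0\sinh p$, where $\sqrt{1-\sigma^2}\cosh p=R$. Along it $\Lag-\lambda=p\dot\sigma/2$. Hence $S\le\int_0^xp\,d\sigma$, where we set $p=0$ when the equation has no solution.

For a lower bound on an arbitrary path, take $\chi_i=\tilde p/2$, $\chi_k=-\tilde p/2$ and $\chi_j=0$ otherwise, and insert $p_j=\chi_{j+1}-\chi_j$ in (\ref{eq:lagrangian}). At almost every time,
\begin{equation}
\Lag-\lambda\ge\tfrac12\tilde p\,\dot\sigma+R-\sqrt{1-\sigma^2}\cosh\tilde p-2\cosh(\tilde p/2).
\end{equation}
We choose $\tilde p(\sigma)\ge0$ so that the last three terms cancel. Where this is impossible we set $\tilde p=0$ and use that the cost is non-negative. On $W_\lambda$ we have $R\le2$, so a path from $\mathcal B$ crosses the whole support of $\tilde p$, and $S\ge\int_0^x\tilde p\,d\sigma$.

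For $\sigma\le x-g^{-1/2}$, both $p$ and $\tilde p$ equal $\ln(2R/\sqrt{1-\sigma^2})+o(1)$ uniformly. The remaining interval contributes $O(g^{-1/2}\ln g)$. Integration gives (\ref{eq:largeg}) and completes the proof of Result 2.

\section{Dispersion of two adjacent stacks}
\label{sec:stacks}

\subsection{Effective Hamiltonian}

We set $u=1$ and consider energies $E=w_a+O(J^2)$. By assumption, the only Fock states with interaction energy $w_a$ consist of two stacks $a$ and $b$. Eliminating all other states gives an exact, energy dependent Hamiltonian on the two-stack states. It is a convergent sum over hopping sequences, with denominators of order one. An off-diagonal element, which we call a step, is $O(J^r)$ when at least $r$ hops are needed. There are three kinds of step:
\begin{itemize}
\item The small stack moves by $l$ sites, and $r=bl$.
\item Two stacks at distance $l$ exchange places, and $r=Dl$.
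\item In every other step an empty site receives $a$ atoms or the site of the large stack is emptied, and $r\ge a$.
\end{itemize}
All steps are thus $O(J^3)$.

In second order, a bond with occupations $(n,n')$ shifts the energy by $-J^2(n^2+n'^2+n+n')/[(n-n')^2-1]$. The energy of adjacent stacks therefore differs from that of separated stacks by
\begin{equation}
\frac{ab\,[N(N+1)-6ab]}{(a-1)(b-1)(D^2-1)}\,J^2+O(J^3).
\end{equation}
The coefficient is non-zero, so the states $\ket{j,\pm}$ form two isolated bands.

We next eliminate the separated stacks, now with denominators of order $J^2$. A chain of steps $r_1,\dots,r_s$ through separated configurations has the order $r_1+r_s-2+\sum_{1<i<s}(r_i-2)$. An exchange preserves the distance between the stacks, so $r_1,r_s\ge b$. The chains fall in three classes:
\begin{itemize}
\item Every step moves the small stack by one site. The chain then returns to its initial state, or it goes around the ring and has order at least $2+(M-2)(b-2)>2b$.
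\item The large stack stays in place, and some step is longer. The order is at least $3b-2>2b$.
\item The large stack moves. This requires $r\ge a$ in an end step or $r\ge\min(a,2D)$ in a middle step. The order is at least $N-2>\nu$.
\end{itemize}
The direct steps between adjacent configurations are $\ket{j,+}\leftrightarrow\ket{j+1,-}$ with $r=D$, $\ket{j,+}\leftrightarrow\ket{j,-}$ with $r=2b$, and others with $r\ge N$. Using reflection symmetry, we arrive in the sector $q$ at the matrix
\begin{equation}
\begin{pmatrix}c(E)&\tilde t_2+\tilde t_1\ee^{\ii q}\\ \tilde t_2+\tilde t_1\ee^{-\ii q}&c(E)\end{pmatrix}+O(J^{\nu+1}),
\qquad\tilde t_i(E)=t_i\,[1+O(J)],
\label{eq:matrix}
\end{equation}
where $t_1$ and $t_2$ are the sums over the shortest hopping sequences.

For the exchange there is one such sequence. Its Bose factors multiply to $a!/b!$, and its intermediate states lie $l(D-l)$ above $w_a$ for $l=1,\dots,D-1$. This gives $t_1$. The sum for $t_2$ is carried out in Appendix~\ref{app:passage}.

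The derivatives of $c$, $\tilde t_1$ and $\tilde t_2$ with respect to $E$ are $O(J^2)$, while the modulus of the off-diagonal element varies with $q$ by $O(J^\nu)$. In computing $E_\pm(q)-E_\pm(0)$ we may therefore fix $E=E_\pm(0)$ in (\ref{eq:matrix}) and replace $\tilde t_i$ by $t_i$, with an error $O(J^{\nu+1})$. This proves (\ref{eq:ssh}). For $D\ne2b$ the larger of $|t_1|$ and $|t_2|$ determines the eigenvectors, which proves (\ref{eq:wannier}).

\subsection{Consequences for the separation}

For even $N$, Result 1 with $L=D/2$ bounds the widths of these bands by $O(J^D)$. Result 3 shows that this power is attained when $4b\le N$, for example for $b=3$ and every even $N\ge12$.

For $4b>N$ the matrix (\ref{eq:matrix}) describes the other dimerization of a Su-Schrieffer-Heeger chain \cite{SSH}, and the large stack is shared between two sites. The part of an eigenstate in cell $0$ tends, after normalization, to
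\begin{equation}
\tfrac1{\sqrt2}\bigl(\ket{0,+}\mp\ee^{-\ii q}\ket{0,-}\bigr).
\end{equation}
The prescription of \cite{SGM} gives the same limit. The compact states extracted at $q$ and $q'$ then have the overlap $|\cos[(q-q')/2]|$, which stays away from one however strong the attraction. Only the span of the two site-centered states is independent of $q$. This is why Result 1 compares an eigenstate with a group of compact states.

The system of \cite{SGM}, with $N=11$ and $M=13$, meets our assumptions for $(a,b)=(8,3)$ and $(7,4)$, and both cases are bond-centered. For the former, $t_1=-35J^5/(3u^4)$ and $t_2=-J^6/(7840u^5)$.

\section{Conclusion}
\label{sec:conclusion}

The separation observed numerically in the lowest bands of a small system holds up to the energy at which two sites can share the largest occupation. We have bounded its error uniformly in the lattice size. On a fixed ring we have found the exact exponential rate of the error, and of the weight of any interior configuration in the states below a given energy.

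The exact rate concerns the largest error in an energy range, and individual bands may be much narrower. The two-stack bands show at strong coupling both that the bound on the width can be attained in order and that it can be far from attained. Our treatment of these bands excludes accidental degeneracies between partitions of $N$, which would have to be included to follow the change at $b=N/4$ to large atom numbers.

\appendix

\section{Paths in the space of densities}
\label{app:paths}

Distances between densities are measured in the $1$-norm. To move away from the boundary of the simplex we use $\rho^\xi_j=(1-\xi)\rho_j+\xi/M$, for which
\begin{equation}
v_j(\rho^\xi)\ge(1-\xi)v_j(\rho),\qquad V(\rho^\xi)\le V(\rho)+C\xi .
\label{eq:mix}
\end{equation}

\subsection{The distance}

Two densities $\rho,\rho'$ at a small distance $r$ can be joined at cost $O(r\ln\frac1r)$. We follow $\xi\mapsto\rho^\xi$ up to $\xi=r$, go straight to $\rho'^{\,r}$ in the time $r$, and descend to $\rho'$ in the same way. The currents are bounded and $v_j\ge2\xi/M$, which gives the estimate. Within a compact part of the interior a straight segment costs $O(r)$. Hence $d_\lambda$ is continuous, and locally Lipschitz in the interior.

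Monotonicity in $\lambda$ is clear from (\ref{eq:distance}). For $0<\delta<\delta'$, stop a path to $W_{\lambda+\delta}$ when it first enters $W_{\lambda+\delta'}$. Its duration is then at most its cost at level $\lambda+\delta$ divided by $\delta'-\delta$. Therefore
\begin{equation}
d_\lambda\le\frac{\delta'}{\delta'-\delta}\,d_{\lambda+\delta}+\max_{W_{\lambda+\delta'}}d_\lambda .
\end{equation}
Letting $\delta\to0$ and then $\delta'\to0$ proves right-continuity, uniformly in $\rho$. If $\lambda$ is not the value at a local minimum, every point of $W_\lambda$ is a limit of points with $V<\lambda$. A path to $W_\lambda$ can then be prolonged to $W_{\lambda-\delta}$ at a cost that vanishes with $\delta$, which proves left-continuity.

Where $V-\lambda\ge\theta$ with $0<\theta\le1$, the choice $p_j=\frac12\sqrt\theta\operatorname{sgn}I_j$ in (\ref{eq:lagrangian}) gives
\begin{equation}
\Lag-\lambda\ge\tfrac12\sqrt\theta\sum_j|I_j|\ge\tfrac14\sqrt\theta\,|\dot\rho| .
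\end{equation}
So $d_\lambda>0$ outside $W_\lambda$. Near an interior point $y$ the function $V$ is Lipschitz. For $\lambda=V(y)-\delta$ we may then use $\theta=\delta/2$ in a ball of radius proportional to $\delta$. This gives the bound $c\,\delta^{3/2}$ and completes (i).

\subsection{Decay in the forbidden region}

This is Agmon's argument \cite{Helffer,Klein}, with a weight adapted to the boundary of the simplex. Let $\kappa$ be so small that $d_\lambda\le\eta/5$ on $W_{\lambda+2\kappa}$ and $|d_{\lambda+\kappa}-d_\lambda|\le\eta/10$ everywhere. Put $d=d_{\lambda+\kappa}$ and $\nabla_j=\partial_{j+1}-\partial_j$. Where $d$ is differentiable, short paths give $\sum_jI_j\nabla_jd\le\Lag-\min(V,\lambda+\kappa)$ for all currents. Maximizing over the currents, we find
\begin{equation}
\sum_jv_j(\cosh\nabla_jd-1)\le\max(V-\lambda-\kappa,0).
\end{equation}

The left side is convex in the gradient. Mollifying $d$ on a compact part of the interior therefore preserves the inequality up to an arbitrarily small error. Let $f(\rho)$ be the mollified function evaluated at $\rho^\xi$. By (\ref{eq:mix}) and $\cosh[(1-\xi)p]-1\le(1-\xi)(\cosh p-1)$, a small $\xi$ gives a smooth $f$ on the closed simplex with $|f-d_\lambda|\le\eta/5$ and
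\begin{equation}
\sum_jv_j(\cosh\nabla_jf-1)\le V-\lambda-\kappa/2\qquad\text{where }V>\lambda+\kappa .
\end{equation}

Let $F$ multiply $\ket n$ by $Nf(n/N)$. Each of the two hops across bond $j$ has the amplitude $-Nv_j/2+O(\sqrt N)$. In the Hermitian part of $\ee^FH_\Omega\ee^{-F}$ this amplitude is multiplied by $\cosh\nabla_jf+O(1/N)$. By Gershgorin's theorem the Hermitian part is at least $N(\lambda+\kappa/2)-O(\sqrt N)$, and the norm of the operator is $O(N)$. Thus $H_\Omega>N\lambda+1$, and for $\operatorname{Re}z\le N\lambda+1$,
\begin{equation}
\|\ee^F(H_\Omega-z)^{-1}\ee^{-F}\|\le\frac{C}{N+|\operatorname{Im}z|}.
\end{equation}
For large $N$ the states reached by $K_\partial$ have densities in $W_{\lambda+2\kappa}$, so $\|\ee^FK_\partial\|\le2N\ee^{2N\eta/5}$. These estimates give (ii).

\subsection{The propagator}

We use the usual change of measure for jump processes \cite{Shwartz}. The Dyson series for $\ee^{-tH_\Omega}$ is a sum over hopping histories within $\Omega$, all with positive weights. Compare them with independent Poisson processes of rates $Nr_j^\pm$ for the two hops across each bond, where $r_j^\pm=\frac12v_j\ee^{\pm p_j}$ and $v_j\sinh p_j=I_j$ along the given path. Finite action makes $r_j^\pm|\ln r_j^\pm|$ integrable.

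By the law of large numbers, with probability tending to one the history stays within $o(1)$ of the path, and $N^{-1}$ times the logarithm of the ratio of its weight to its Poisson density tends to
\begin{equation}
\int_0^t\Bigl[\sum_{j,\pm}r_j^\pm\Bigl(1+\ln\frac{v_j}{2r_j^\pm}\Bigr)+\frac g2\sum_j\rho_j^2\Bigr]dt'=-\int_0^t\Lag\,dt' .
\end{equation}
These histories have at most $(N+1)^M$ end points, one of which satisfies (\ref{eq:heat}). This proves (iii). Adding $h\Pi_B$ changes the diagonal of $H$ by at most one, which affects neither this argument nor the preceding one.

\subsection{The optimal path}

For small $s>0$, take a path of cost at most $d_\mu(\rho)+s^2$ at level $\mu$, and stop it at the time $T_s$ when it first enters $W_{\mu+s}$. Then $d_{\mu+s}(\rho)\le d_\mu(\rho)+s^2-sT_s$, and (\ref{eq:parabola}) gives $T_s\le\tau+(A+1)s$.

Since $\ell(v,I)\ge\ell(1,I)$ grows faster than linearly in $I$, the currents are uniformly integrable. Along a sequence $s\to0$ they converge weakly, the densities converge uniformly, and the durations converge. By (\ref{eq:lagrangian}) the action is a supremum, over bounded functions $p_j(t)$, of functionals continuous under this convergence, so it is lower semicontinuous. The limit is therefore an optimal path. We stop it at the time $T\le\tau$ when it first enters $W_\mu$.

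Suppose that some $\rho_j$ vanishes at a time in $[0,T]$. Consider the path $\rho^\xi(t)$ with currents $(1-\xi)I$, stopped at the time $T_\xi$ when it first enters $W_{\mu+C\xi}$. By (\ref{eq:mix}) we have $T_\xi\le T$, and $T_\xi\to T$ as $\xi\to0$ because $V>\mu$ before $T$. By homogeneity, its kinetic term on bond $i$ is $(1-\xi)\ell_i(\zeta)$, where
\begin{equation}
\ell_i(\zeta)=\ell\Bigl(2\sqrt{(\rho_i+\zeta)(\rho_{i+1}+\zeta)},\,I_i\Bigr),\qquad\zeta=\frac{\xi}{M(1-\xi)} .
\end{equation}
From $v\,\partial_v\ell=-\sqrt{v^2+I^2}$ we get
\begin{equation}
\frac{\partial}{\partial\zeta'}\int_0^{T_\xi}\sum_i\ell_i(\zeta')\,dt\le-\frac12\int_0^{T_\xi}\frac{|\dot\rho_j|}{\rho_j+\zeta'}\,dt .
\end{equation}
As $\xi\to0$ the right side tends to $-\infty$, uniformly in $0<\zeta'\le\zeta$, because $\rho_j(0)>0$ while the minimum of $\rho_j$ on $[0,T_\xi]$ tends to zero. All other changes, including the connection from $\rho$ to $\rho^\xi$, raise the cost by at most $O(\xi)$. Thus $[d_{\mu+C\xi}(\rho)-d_\mu(\rho)]/\xi\to-\infty$, contrary to (\ref{eq:parabola}). The path is interior, and (iv) is proved.

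\section{Passage of one stack through another}
\label{app:passage}

The shortest sequences from $\ket{0,-}$ to $\ket{0,+}$ contain only hops to the right. They pass through the occupations $(n_1,n_2,n_3)=(b-i,a+i-k,k)$ of three consecutive sites, with $0\le i,k\le b$. We represent these by monomials $X^{n_1}Y^{n_2}Z^{n_3}$, so that the hops are $h_1=Y\partial_X$ and $h_2=Z\partial_Y$. The initial and final monomials have equal norm. The energy denominators are
\begin{equation}
\omega(i,k)=i^2+k^2-ik+Di-ak ,
\end{equation}
and by our assumption on the partitions they vanish only at $(0,0)$ and $(b,b)$. Define $c(0,0)=1$, let $c$ vanish for negative arguments, and set
\begin{equation}
\omega(i,k)\,c(i,k)=(n_1+1)\,c(i-1,k)+(n_2+1)\,c(i,k-1).
\label{eq:rec1}
\end{equation}
Then $t_2=J^{2b}\theta$, with $\theta=c(b-1,b)+(a+1)\,c(b,b-1)$.

The Bose-Hubbard model with hopping in one direction is integrable \cite{Zheng}, and this provides a second recursion. With $h_3=Z\partial_X$, the operators
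\begin{align}
\mathcal D_2&=n_1n_2+n_1n_3+n_2n_3+h_1+h_2,\\
\mathcal D_3&=n_1n_2n_3+n_3h_1+n_1h_2+h_3
\end{align}
commute. The terms of the commutator that displace by one site cancel in pairs. Those that displace by two are $(n_1-n_3+1)h_3$ and $[h_1+h_2,n_3h_1+n_1h_2]=(n_3-n_1-1)h_3$. Finally, $h_3$ commutes with $h_1$ and $h_2$.

For generic real $a$ and $b$, Eq.~(\ref{eq:rec1}) says that the formal series with coefficients $c(i,k)$, $i,k\ge0$, is the unique eigenvector of $\mathcal D_2$ with eigenvalue $ab$ and leading coefficient one. It is thus an eigenvector of $\mathcal D_3$, and its leading term shows that the eigenvalue is zero:
\begin{equation}
n_1n_2n_3\,c(i,k)+n_3(n_1+1)\,c(i-1,k)+n_1(n_2+1)\,c(i,k-1)+(n_1+1)\,c(i-1,k-1)=0 .
\label{eq:rec2}
\end{equation}
For $k=i$ we have $n_1n_2n_3=-a\,\omega(i,i)$, so (\ref{eq:rec1}) eliminates $c(i,i)$ from this equation. We may then return to our integer $a$ and $b$. At $i=k=b$ the result is $a\theta=b\,c(b-1,b)+c(b-1,b-1)$. Subtracting $b\theta$ gives
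\begin{equation}
D\theta=c(b-1,b-1)-b(a+1)\,c(b,b-1).
\label{eq:theta}
\end{equation}

At $i=b$ and $0<k<b$, Eq.~(\ref{eq:rec2}) reads $k\,c(b-1,k)=-c(b-1,k-1)$. Together with (\ref{eq:rec1}) at $k=0$ this yields
\begin{equation}
c(b-1,k)=\frac{(-1)^k}{k!}\,c_0\quad(k<b),\qquad c_0=\frac{b\,D!}{(a-1)!}.
\end{equation}
Since $\omega(b,k)=(a-k)(b-k)$, iteration of (\ref{eq:rec1}) along $i=b$ gives
\begin{equation}
b(a+1)\,c(b,b-1)=c_0\,\frac{b\,D!}{a!}\sum_{k=0}^{b-1}\frac{(-1)^k(a+b-k)!}{k!\,(a-k)!\,(b-k)!}.
\end{equation}
If the term $k=b$ is included, the sum is the coefficient of $X^aY^b$ in $(1-X-Y+XY)^{-1}$, which is one. The right side therefore equals $c_0\,b\,D!/a!+c(b-1,b-1)$. Equation (\ref{eq:theta}) becomes $D\theta=-c_0\,b\,D!/a!$, which is the value of $t_2$ in (\ref{eq:hoppings}).

\end{document}
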